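\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Eventual Conjugacy of Hom-Shifts over Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\maketitle

\begin{abstract}
  We classify the hom-shifts of arbitrary finite graphs over non-abelian
  free groups up to eventual conjugacy. The numbers of periodic points are
  a complete invariant. They agree if and only if the two graphs can be
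  joined by additional edges so that common neighborhoods are divided
  between them in fixed ratios. Hence eventual conjugacy is decidable, and
  in NP for each fixed group. The same holds for virtual conjugacy, and for
  conjugacy under any sufficiently deep subgroup of finite index.
\end{abstract}

\section{Introduction}

Counting periodic points is the simplest way to tell two subshifts of
finite type apart, and usually it is not enough. Over $\Z$ the counts record
only the non-zero spectrum of the defining matrix. Eventual conjugacy, that
is, conjugacy of all large powers of the shift, is governed by Williams'
finer relation of shift equivalence \cite{Wil}, see
\cite[Section 7.5]{LM}. Kim and Roush proved that this relation is decidable
\cite{KR88} and that it does not imply conjugacy \cite{KR99}. A decision
procedure for conjugacy in the mixing case appeared only recently
\cite{Mix}.

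Over other groups a natural class on which to attempt a classification is
that of hom-shifts \cite{Cha,CM}. Their points are the homomorphisms from a
Cayley graph to a fixed finite graph. Proper colorings and the hard-core
model are examples. Hom-shifts over $\Z^2$ escape the classical
undecidability results, although not all of them \cite{CGHO}. On rooted
trees conjugacy of shifts of finite type is decidable by the amalgamation
theory of Aubrun and B\'eal \cite{AB}, and B\'eal and Block Gorman
\cite{BB} showed that conjugate hom-shifts come from isomorphic graphs.
These arguments are one-sided. Over a free group the latter statement is
false (Example~\ref{ex:parity}), and as far as we know no classification or
decision procedure was available, even up to eventual conjugacy.

Periodic points over a free group are homomorphisms from finite regular
graphs. This links the problem to the study of homomorphism counts that
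began with Lov\'asz \cite{Lov}. Roberson \cite{Rob} showed that counts from
graphs of bounded degree do not determine the target graph. Cai and Young
\cite{CY} characterized the equality of these counts by the intersection of
two orbit closures, which makes it decidable. A theorem of the same kind for
tensor networks is due to Acuaviva et al.\ \cite{Acu}. Such results provide
linear maps with complex entries. They do not provide maps between
configurations.

We show that for hom-shifts these linear maps are always given, up to
scalars, by $\{0,1\}$-matrices. The matrices describe edges between the two
graphs, and along these edges one hom-shift can be rewritten into the other,
a few cosets at a time. This yields complete and effective classifications
up to eventual conjugacy, up to virtual conjugacy, and up to conjugacy under
each sufficiently deep subgroup. For the action of the whole free group our
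criterion is necessary, but we prove sufficiency only in special cases, see
Remark~\ref{rem:limits}.

Section~\ref{sec:bridges} explains the criterion and states the main theorem
without proofs. Conjugacies are constructed in Section~\ref{sec:conj}.
Section~\ref{sec:tensor} turns periodic point counts into equations between
tensors, and Section~\ref{sec:rigid} solves these equations. The
classification results are derived in Section~\ref{sec:class}.
Appendix~\ref{sec:git} contains the step that relies on invariant theory.

\section{Bridges between Graphs}
\label{sec:bridges}

Throughout, $F$ is the free group on $s_1,\dots,s_k$ with $k\geq 2$, and
$d:=2k\geq 4$. A \emph{graph} is finite, non-empty and undirected. It may
have loops, but it has no multiple edges and no isolated vertices. We write
$a\sim a'$ for adjacency. The \emph{hom-shift} of a graph $G$ is
\[
  X_G:=\{x\in V(G)^F \mid x_g\sim x_{gs_i}
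  \text{ for all } g\in F,\ 1\leq i\leq k\},
\]
with the action $(gx)_{g'}=x_{g^{-1}g'}$.

The letter $\Lambda$ always denotes a subgroup of finite index in $F$. A
\emph{$\Lambda$-conjugacy} is a homeomorphism commuting with the action of
$\Lambda$. Let $\Lambda_n$ be the kernel of the homomorphism $F\to\Z/n\Z$
sending each $s_i$ to $1$. Two subshifts are \emph{eventually conjugate} if
they are $\Lambda_n$-conjugate for all large $n$. They are \emph{virtually
conjugate} if they are $\Lambda$-conjugate for some $\Lambda$.

The \emph{Schreier graph} $D_\Lambda$ has the cosets $\Lambda g$ as vertices
and one edge from $\Lambda g$ to $\Lambda gs_i$ for every coset and every
$i$. It is a connected $d$-regular multigraph. The number
$\per_\Lambda(G)$ of points of $X_G$ fixed by $\Lambda$ equals the number
$\hom(D_\Lambda,G)$ of homomorphisms from $D_\Lambda$ to $G$.

We call $\Lambda$ \emph{even} if all its elements have even length, which
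means that $D_\Lambda$ is bipartite. We call $\Lambda$ \emph{deep} if its
index is at least $8k$ and it contains no conjugate of a generator. The last
condition means that $D_\Lambda$ has no loops. For $n\geq 8k$ the group
$\Lambda_n$ and all its subgroups of finite index are deep.

A \emph{side} of a graph is an equivalence class of vertices under the
relation of being joined by a walk of even length. Thus a bipartite
component has two sides and any other component has one. The neighbors of
the vertices in a side $P$ form a side $\bar P$.

\begin{defn}
  Let $K$ be a graph with vertex set $V(G)\sqcup V(H)$ that contains $G$
  and $H$ as induced subgraphs. For $S\subseteq V(K)$ let $N_G(S)$ and
  $N_H(S)$ be the sets of common neighbors of $S$ lying in $G$ and in $H$.
  We call $K$ a \emph{bridge} between $G$ and $H$ if there are positive
  \emph{ratios} $c_P$, one for each side $P$ of $K$, such that
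  $c_Pc_{\bar P}=1$ and
  \begin{equation}\label{eq:bridge}
    |N_H(S)|=c_P\,|N_G(S)|
    \qquad\text{for all } S\subseteq\bar P \text{ with } 1\leq |S|\leq d.
  \end{equation}
\end{defn}

The set $S$ may contain vertices of both graphs. The ratios are determined
by $K$, and $c_P=1$ whenever $P=\bar P$.

The \emph{double} $\tilde G$ has vertex set $V(G)\times\{0,1\}$, with
$(a,0)\sim(a',1)$ whenever $a\sim a'$ and no other edges. We call the second
coordinate the \emph{layer}. A bridge between $\tilde G$ and $\tilde H$ is
\emph{layered} if all its edges join different layers.

\begin{thm}\label{thm:main}
  Let $G$ and $H$ be graphs and let $\Lambda$ be deep. The following are
  equivalent.
  \begin{enumerate}[(a)]
  \item $X_G$ and $X_H$ are $\Lambda$-conjugate.
  \item $\per_{\Lambda'}(G)=\per_{\Lambda'}(H)$ for all subgroups
    $\Lambda'\leq\Lambda$ of finite index.
  \item Either $\Lambda$ is not even and there is a bridge between $G$ and
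    $H$, or $\Lambda$ is even and there is a layered bridge between
    $\tilde G$ and $\tilde H$.
  \end{enumerate}
\end{thm}

In particular, whether the two subshifts are $\Lambda$-conjugate depends on
the deep subgroup $\Lambda$ only through its parity. We will deduce that
eventual conjugacy is equivalent to the existence of a bridge
(Corollary~\ref{cor:eventual}), and virtual conjugacy to the existence of a
layered bridge between the doubles (Corollary~\ref{cor:virtual}).

\begin{exam}
  The complete bipartite graph $K_{3,6}$ is a bridge between $K_{1,4}$ and
  $K_{2,2}$. Its ratios are $2$ and $1/2$.
\end{exam}

\begin{exam}\label{ex:parity}
  The following is a variant of the parity construction in \cite{Rob}. Let
  $G$ be the incidence graph between the points $0,1,\dots,d+1$ and the
  blocks $\{0\}\cup B$, where $B\subseteq\{1,\dots,d+1\}$ has even size.
  Define $H$ in the same way with sets of odd size. Join the points of each
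  graph to the blocks of the other by incidence. Any $d$ points lie in
  equally many even and odd blocks, and any family of blocks has equally
  many common points in both copies. So we obtain a bipartite bridge with
  both ratios equal to $1$. By Theorem~\ref{thm:conj} the subshifts $X_G$
  and $X_H$ are $F$-conjugate. The graphs are not isomorphic, because only
  $G$ has a vertex of degree one.
\end{exam}

\section{Conjugacies from Bridges}
\label{sec:conj}

Let $K$ be a bridge between $G$ and $H$, so that $X_G,X_H\subseteq X_K$. For
a side $P$ of $K$ let $X^P$ be the set of $x\in X_K$ that take values in $P$
on elements of even length, and hence values in $\bar P$ on elements of odd
length. These sets form a clopen partition of $X_K$.

\begin{thm}\label{thm:conj}
  Assume that $\Lambda$ is deep, or that $K$ is bipartite and all its ratios
  equal $1$. Then there is a $\Lambda$-conjugacy $X_G\to X_H$ that maps
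  $X_G\cap X^P$ onto $X_H\cap X^P$ for every side $P$.
\end{thm}
\begin{proof}
  For $U\subseteq F$ set
  \[
    X^P_U:=\{x\in X^P \mid x_g\in V(H)\iff g\in U\}.
  \]
  Then $X^P_\emptyset=X_G\cap X^P$ and $X^P_F=X_H\cap X^P$. We pass from
  $\emptyset$ to $F$ in finitely many steps. Write $S(x,g)$ for the set of
  symbols of $x$ at the $d$ neighbors of $g$.

  Case 1: $P=\bar P$. Then $K$ is not bipartite, so $\Lambda$ is deep. Since
  $c_P=1$, we can fix a bijection $\pi_S:N_G(S)\to N_H(S)$ for every
  non-empty $S\subseteq P$ with $|S|\leq d$. Let $U$ be a union of cosets of
  $\Lambda$ and let $C$ be a further coset. Replace $x_g$ by
  $\pi_{S(x,g)}(x_g)$ for all $g\in C$ simultaneously. No two elements of $C$
  are adjacent, so the sets $S(x,g)$ with $g\in C$ do not change. Hence the
  result lies in $X^P_{U\cup C}$, and the maps $\pi_S^{-1}$ undo the
  operation. We have obtained a $\Lambda$-conjugacy
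  $X^P_U\to X^P_{U\cup C}$. Treating the cosets one after another finishes
  this case.

  Case 2: $P\neq\bar P$. Let $\Lambda^+$ consist of the elements of even
  length in $\Lambda$. This group preserves $X^P$, and its Schreier graph is
  bipartite. If $c_P=1$, the procedure of Case 1 gives a
  $\Lambda^+$-conjugacy $X^P_\emptyset\to X^P_F$.

  If $c_P\neq1$, then $\Lambda$ is deep. So $\Lambda^+$ has $n\geq 2d$
  cosets of each parity. Each coset is non-adjacent to at least
  $n-d\geq n/2$ cosets of the other parity. By Hall's theorem the cosets can
  be partitioned into non-adjacent pairs $\Lambda^+g_0,\Lambda^+g_1$ with
  $g_0$ of even and $g_1$ of odd length. For non-empty sets
  $S_0\subseteq\bar P$ and $S_1\subseteq P$ of size at most $d$, fix a
  bijection
  \[
    N_G(S_0)\times N_G(S_1)\to N_H(S_0)\times N_H(S_1).
  \]
  It exists by \eqref{eq:bridge} and $c_Pc_{\bar P}=1$. For one pair of
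  cosets, apply these bijections to $(x_{\lambda g_0},x_{\lambda g_1})$ for
  all $\lambda\in\Lambda^+$, with $S_i=S(x,\lambda g_i)$. The sites being
  rewritten are pairwise non-adjacent, so as before this is a
  $\Lambda^+$-conjugacy that adds both cosets to $U$. Treating the pairs one
  after another gives a $\Lambda^+$-conjugacy
  $\varphi:X^P_\emptyset\to X^P_F$.

  If $\Lambda=\Lambda^+$, we do the same for $\bar P$. Otherwise any
  $\lambda\in\Lambda\setminus\Lambda^+$ exchanges $X^P$ and $X^{\bar P}$, and
  the rule $\varphi(\lambda x):=\lambda\varphi(x)$ extends $\varphi$ to a
  $\Lambda$-conjugacy
  $X^P_\emptyset\cup X^{\bar P}_\emptyset\to X^P_F\cup X^{\bar P}_F$.
\end{proof}

\section{The Tensor Equations}
\label{sec:tensor}

Let $G$ be a graph with adjacency matrix $A$. For $a\in V(G)$ let
$u_a\in\C^{V(G)}$ be the indicator function of the neighborhood of $a$, and
let $W_G$ be the span of these vectors. It is the column space of $A$ and is
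closed under complex conjugation. The formula $\beta(Ap,Aq):=p^{T}Aq$ defines
a symmetric bilinear form on $W_G$ with
\begin{equation}\label{eq:eval}
  \beta(u_a,x)=x(a)\qquad\text{for all } x\in W_G.
\end{equation}
In particular $\beta$ is non-degenerate and $\beta(u_a,u_{a'})=A_{aa'}$. Set
\[
  T_G:=\sum_{a\in V(G)}u_a^{\otimes d},\qquad
  Q_G:=\operatorname{span}\{u_a\otimes u_a\mid a\in V(G)\}.
\]
Put a copy of $T_G$ on each vertex of a $d$-regular multigraph $D$ and
contract with $\beta$ along the edges. Expanding the sums shows that the
result is $\hom(D,G)$.

We use the same notation for $H$. Vertices of $G$ are called $a,a'$ and
vertices of $H$ are called $b,b'$. Each edge of a multigraph consists of two
half-edges, and $\bar h$ denotes the half-edge opposite to $h$.

\begin{lem}\label{lem:positive}
  Let $j\in\{1,2\}$ and let $\phi$ be a linear map defined on
  $W_G^{\otimes j}$. If applying $\phi$ to the first $j$ factors of $T_G$
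  gives zero, then $\phi(u_a^{\otimes j})=0$ for all $a$.
\end{lem}
\begin{proof}
  We may assume that $\phi$ takes values in $\C$. By assumption
  \[
    \sum_a\phi(u_a^{\otimes j})\,u_a^{\otimes(d-j)}=0.
  \]
  Apply the functional $q\mapsto\overline{\phi(\bar q)}$ to $j$ of the
  remaining factors, and contract the other $d-2j\geq0$ factors in pairs
  with the dot product of $\C^{V(G)}$. As the $u_a$ are real, we get
  \[
    \sum_a|\phi(u_a^{\otimes j})|^2\,(u_a\cdot u_a)^{k-j}=0.
  \]
  Each $u_a$ is non-zero, so the claim follows.
\end{proof}

The next theorem is proved in Appendix~\ref{sec:git}.

\begin{thm}\label{thm:gauge}
  Assume that $\per_{\Lambda'}(G)=\per_{\Lambda'}(H)$ for all
  $\Lambda'\leq\Lambda$ of finite index. Then there are linear isomorphisms
  $L_h:W_H\to W_G$, indexed by the half-edges of $D_\Lambda$, such that
  \begin{align}
    \beta(L_hx,L_{\bar h}y)&=\beta(x,y), \label{eq:edge}\\
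    (L_{h_1}\otimes\dots\otimes L_{h_d})\,T_H&=T_G. \label{eq:vertex}
  \end{align}
  Here \eqref{eq:edge} holds for all $h$ and all $x,y\in W_H$, and
  \eqref{eq:vertex} holds whenever $h_1,\dots,h_d$ are the half-edges at one
  vertex.
\end{thm}

Fix such maps $L_h$ for the rest of this section and the next. We first
exploit the symmetry of $T_G$ and $T_H$.

\begin{lem}\label{lem:vertex}
  If $h$ and $h'$ are half-edges at the same vertex, then $L_hu_b$ and
  $L_{h'}u_b$ are proportional for every $b\in V(H)$. Moreover, for each $h$
  there are scalars $\mu_b$ with
  \begin{equation}\label{eq:waring}
    T_G=\sum_{b\in V(H)}\mu_b\,(L_hu_b)^{\otimes d},
  \end{equation}
  and $(L_h\otimes L_h)\,Q_H=Q_G$.
\end{lem}
\begin{proof}
  Let $h=h_1$, $h'=h_2$ and $Z:=L_{h'}^{-1}L_h$. Both tensors in
  \eqref{eq:vertex} are symmetric, so the equation remains true when
  $L_{h_1}$ and $L_{h_2}$ are exchanged. Comparing the two versions shows
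  that applying $Z$ to the first factor of $T_H$ gives the same result as
  applying it to the second. Lemma~\ref{lem:positive} for the map
  $Z\otimes1-1\otimes Z$ yields $Zu_b\otimes u_b=u_b\otimes Zu_b$. So $Zu_b$
  is a multiple of $u_b$, which is the first claim. Inserting it into
  \eqref{eq:vertex} gives \eqref{eq:waring}.

  By \eqref{eq:waring} and Lemma~\ref{lem:positive}, a functional that
  vanishes on $(L_h\otimes L_h)Q_H$ also vanishes on $Q_G$. Hence
  $Q_G\subseteq(L_h\otimes L_h)Q_H$. The maps $L_h^{-1}$ satisfy the same
  equations with $G$ and $H$ exchanged, which gives the other inclusion.
\end{proof}

\section{Bridges from Periodic Points}
\label{sec:rigid}

We now use that adjacency matrices have entries in $\{0,1\}$. Products of
elements of $W_G$ are taken pointwise in $\C^{V(G)}$, so that $u_a^2=u_a$.
Our aim is to show that the vectors $L_hu_b$ satisfy the same equation after
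rescaling. The first step is to see that squaring them is a linear
operation.

\begin{lem}\label{lem:square}
  There are invertible linear maps $\theta_h:W_G\to W_G$ such that
  \begin{align}
    \theta_h(L_hu_b)&=(L_hu_b)^2
    &&\text{for all } b\in V(H), \label{eq:square}\\
    \beta(\theta_hx,\theta_{\bar h}y)&=\beta(x,y)
    &&\text{for all } x,y\in W_G. \label{eq:dual}
  \end{align}
\end{lem}
\begin{proof}
  Let $m(x\otimes y):=xy$. Since $m(u_a\otimes u_a)=u_a$, the map $m$ sends
  $Q_G$ onto $W_G$. Let $\beta_2$ be the form on $W_G\otimes W_G$ induced by
  $\beta$. From $A_{aa'}^2=A_{aa'}$ we get
  \[
    \beta_2(q,q')=\beta(mq,mq')\qquad\text{for all } q,q'\in Q_G.
  \]
  The same holds for $H$. For $q\in Q_H$ put
  $M_hq:=m((L_h\otimes L_h)q)$. By Lemma~\ref{lem:vertex}, $M_h$ maps $Q_H$
  onto $W_G$. By \eqref{eq:edge},
  \begin{equation}\label{eq:M}
    \beta(M_hq,M_{\bar h}q')=\beta_2(q,q')=\beta(mq,mq')
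    \qquad\text{for all } q,q'\in Q_H.
  \end{equation}
  If $mq=0$, then $M_hq=0$, because $M_{\bar h}$ is onto and $\beta$ is
  non-degenerate. Hence $M_h=L_h'\circ m$ on $Q_H$ for a linear map
  $L'_h:W_H\to W_G$. Set $\theta_h:=L_h'L_h^{-1}$. Taking $q=u_b\otimes u_b$
  gives \eqref{eq:square}. Equations \eqref{eq:M} and \eqref{eq:edge} give
  \eqref{eq:dual}, which in turn shows that $\theta_h$ is invertible.
\end{proof}

The proof of the next lemma places $\theta_h$ in the center of a form of
degree $d-1$, in the sense of Harrison \cite{Har}. It then uses the
Perron--Frobenius theorem to identify $\theta_h$.

\begin{lem}\label{lem:scalar}
  Each $\theta_h$ is the multiplication by a nowhere vanishing function
  $t_h$ on $V(G)$ that is constant on sides. For every side $P$ we have
  $t_h(P)\,t_{\bar h}(\bar P)=1$.
\end{lem}
\begin{proof}
  Write $\theta=\theta_h$, $\bar\theta=\theta_{\bar h}$ and
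  $T':=\sum_au_a^{\otimes(d-1)}$. Applying $m$ to the first two factors in
  \eqref{eq:waring} and using \eqref{eq:square}, we find
  \[
    T'=\sum_b\mu_b\,\theta(L_hu_b)\otimes(L_hu_b)^{\otimes(d-2)}.
  \]
  So applying $\theta^{-1}$ to the first factor of $T'$ gives a symmetric
  tensor. Since $T'$ is symmetric too, the result of applying $\theta^{-1}$
  to one factor of $T'$ does not depend on the factor chosen. Applying
  $\theta$ to both factors under comparison shows that $\theta$ has this
  property as well. So do $\bar\theta$ and $\bar\theta^{-1}$. We draw two
  conclusions.

  First, \eqref{eq:dual} and \eqref{eq:eval} give
  $\beta(\bar\theta^{-1}u_a,x)=(\theta x)(a)$. Apply $\bar\theta^{-1}$ to the
  $i$-th factor of $T'$ and pair the result with
  $x_1\otimes\dots\otimes x_{d-1}$, where $x_1,\dots,x_{d-1}\in W_G$. We
  obtain that
  \begin{equation}\label{eq:center}
    \sum_{a}x_1(a)\cdots(\theta x_i)(a)\cdots x_{d-1}(a)
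    \quad\text{does not depend on } i.
  \end{equation}

  Second, contract two copies of $T'$ along their last $d-2$ factors. This
  gives
  \[
    R:=\sum_{a,a'}A_{aa'}\,u_a\otimes u_{a'}.
  \]
  We have $(\theta\otimes\bar\theta)R=R$, because both operators can be moved
  to a contracted pair of factors, where they cancel by \eqref{eq:dual}.
  Pairing the second factor of $R$ with $x\in W_G$ gives $A^2x$. Therefore,
  pairing the second factor of $R=(\theta\otimes\bar\theta)R$ with
  $\theta x$ gives
  \begin{equation}\label{eq:commute}
    A^2\theta x=\theta A^2x.
  \end{equation}

  The matrix $A^2$ is block diagonal, with one irreducible block for every
  side $P$. Let $\psi_P$ be the Perron eigenvector of this block, extended by
  zero. It is positive on $P$. Its eigenvalue is positive, so
  $\psi_P\in W_G$.

  Suppose that $x\in W_G$ vanishes on $P$. Since $d-3\geq1$, equation
  \eqref{eq:center} gives
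  \[
    \sum_a(\theta x)(a)\,y(a)\,\psi_P(a)^{d-3}
    =\sum_ax(a)\,(\theta y)(a)\,\psi_P(a)^{d-3}=0
  \]
  for all $y\in W_G$. Taking for $y$ the complex conjugate of $\theta x$
  shows that $\theta x$ vanishes on $P$.

  As this holds for every side, $\theta\psi_P$ is supported on $P$. By
  \eqref{eq:commute} and the simplicity of the Perron eigenvalue,
  $\theta\psi_P=t\psi_P$ for some $t\neq0$. Now let $x,y\in W_G$ be
  arbitrary. Moving $\theta$ from $x$ to one copy of $\psi_P$ in
  \eqref{eq:center} gives
  \[
    \sum_a(\theta x-tx)(a)\,y(a)\,\psi_P(a)^{d-3}=0.
  \]
  Taking for $y$ the complex conjugate of $\theta x-tx$ shows that
  $\theta x=tx$ on $P$. We set $t_h(P):=t$.

  Finally let $a\in P$ and $a'\sim a$. Then $u_{a'}$ is supported on $P$ and
  $u_a$ on $\bar P$. Equation \eqref{eq:dual} for these two vectors reads
  $t_h(P)t_{\bar h}(\bar P)=1$.
\end{proof}

After dividing by these functions, at most two different maps remain.

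\begin{lem}\label{lem:normal}
  There are linear isomorphisms $f_0,f_1:W_H\to W_G$ and positive functions
  $\gamma_0,\gamma_1$ on $V(G)$, constant on sides, such that
  \begin{enumerate}[(i)]
  \item $\beta(f_0x,f_1y)=\beta(x,y)$ for all $x,y\in W_H$,
  \item $f_iu_b$ takes values in $\{0,1\}$ for all $b\in V(H)$ and $i=0,1$,
  \item $\sum_b(f_iu_b)^{\otimes d}=\sum_a\gamma_i(a)\,u_a^{\otimes d}$ for
    $i=0,1$,
  \item $\gamma_0(a)\gamma_1(a')=1$ whenever $a\sim a'$.
  \end{enumerate}
  If $\Lambda$ is not even, then $f_0=f_1$ and $\gamma_0=\gamma_1$.
\end{lem}
\begin{proof}
  By Lemmas~\ref{lem:square} and~\ref{lem:scalar} we have
  $(L_hu_b)^2=t_h\cdot L_hu_b$. Hence $\theta_h^{-1}L_hu_b$ is the indicator
  function of the support of $L_hu_b$. By Lemma~\ref{lem:vertex} this support
  depends only on $b$ and on the vertex $v$ of $D_\Lambda$ at which $h$ lies.
  So $f_v:=\theta_h^{-1}L_h$ is well defined and satisfies (ii).

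  For adjacent vertices $v,w$, equations \eqref{eq:edge} and \eqref{eq:dual}
  give $\beta(f_vx,f_wy)=\beta(x,y)$. This determines $f_w$ from $f_v$.
  Therefore vertices joined by a walk of even length carry the same map. If
  $\Lambda$ is even, let $V_0,V_1$ be the two classes of the bipartition of
  $D_\Lambda$. Otherwise let $V_0$ and $V_1$ both be the whole vertex set. In
  either case $f_v$ equals one map $f_i$ for all $v\in V_i$, and (i) holds.

  Apply $\theta_{h_1}^{-1}\otimes\dots\otimes\theta_{h_d}^{-1}$ to
  \eqref{eq:vertex}. We get
  $\sum_b(f_vu_b)^{\otimes d}=\sum_a\gamma_v(a)u_a^{\otimes d}$, where the
  value of $\gamma_v$ on a side $P$ is
  \[
    \gamma_v(P)=\prod_{h\text{ at }v}t_h(\bar P)^{-1}\neq0.
  \]
  Pairing with $u_{a'}^{\otimes d}$ for some $a'\in\bar P$ gives
  \[
    |\{b\mid (f_vu_b)(a')=1\}|=\gamma_v(P)\,|\{a\mid a\sim a'\}|.
  \]
  So $\gamma_v$ is positive and is determined by $f_v$. This defines
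  $\gamma_0,\gamma_1$ and proves (iii).

  We have $|V_0|=|V_1|$, and $h\mapsto\bar h$ is a bijection from the
  half-edges at $V_0$ to the half-edges at $V_1$. Thus
  \[
    \bigl(\gamma_0(P)\gamma_1(\bar P)\bigr)^{|V_0|}
    =\prod_{h\text{ at }V_0}\bigl(t_h(\bar P)\,t_{\bar h}(P)\bigr)^{-1}=1
  \]
  by Lemma~\ref{lem:scalar}. Positivity now gives (iv).
\end{proof}

\begin{thm}\label{thm:bridge}
  Assume that $\per_{\Lambda'}(G)=\per_{\Lambda'}(H)$ for all
  $\Lambda'\leq\Lambda$ of finite index. If $\Lambda$ is not even, there is a
  bridge between $G$ and $H$. If $\Lambda$ is even, there is a layered bridge
  between $\tilde G$ and $\tilde H$.
\end{thm}
\begin{proof}
  We use properties (i)--(iv) of Lemma~\ref{lem:normal}. Suppose first that
  $\Lambda$ is not even, and write $f=f_i$ and $\gamma=\gamma_i$. Assign the
  vector $u_a$ to $a\in V(G)$ and the vector $fu_b$ to $b\in V(H)$. By
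  \eqref{eq:eval}, (i) and (ii), the form $\beta$ takes only the values $0$
  and $1$ on these vectors. These values are the adjacency matrix of a graph
  $K$ on $V(G)\sqcup V(H)$ that induces $G$ and $H$.

  Let $S\subseteq V(K)$ with $1\leq|S|\leq d$. List the vectors of $S$, with
  repetitions, as $z_1,\dots,z_d$. Pairing (iii) with
  $z_1\otimes\dots\otimes z_d$ gives
  \begin{equation}\label{eq:weighted}
    |N_H(S)|=\sum_{a\in N_G(S)}\gamma(a).
  \end{equation}
  In particular, if such a set $S$ has a common neighbor, then it has one in
  $G$. It follows that every side of $K$ meets $G$. It also follows that a
  walk in $K$ with both endpoints in $G$ can be turned into a walk in $G$ of
  the same length, by replacing its inner vertices one at a time. So every
  side $P$ of $K$ meets $G$ in exactly one side of $G$. Let $c_P$ be the
  value of $\gamma$ there. Then \eqref{eq:weighted} becomes
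  \eqref{eq:bridge}, and (iv) gives $c_Pc_{\bar P}=1$.

  If $\Lambda$ is even, assign $u_a$ to $(a,i)$ and $f_iu_b$ to $(b,i)$. Join
  two vertices if they lie in different layers and $\beta$ takes the value
  $1$ on their vectors. Between different layers $\beta$ again takes only the
  values $0$ and $1$, and the resulting graph induces $\tilde G$ and
  $\tilde H$. Put $\gamma(a,i):=\gamma_i(a)$. For $S$ in layer $1-i$,
  property (iii) for $f_i$ gives \eqref{eq:weighted} for the doubles. A set
  meeting both layers has no common neighbors. The rest of the argument is
  unchanged.
\end{proof}

\section{Classification}
\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  A $\Lambda$-conjugacy matches the fixed points of each subgroup of
  $\Lambda$, so (a) implies (b). Theorem~\ref{thm:bridge} shows that (b)
  implies (c). If $\Lambda$ is not even, (c) implies (a) by
  Theorem~\ref{thm:conj}.

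  Let $\Lambda$ be even. Recording the parity of each site identifies $X_G$,
  as a $\Lambda$-space, with the set of points of $X_{\tilde G}$ whose symbol
  at the identity lies in layer $0$. The same holds for $H$. Each side of a
  layered bridge lies in one layer. Hence the conjugacy
  $X_{\tilde G}\to X_{\tilde H}$ of Theorem~\ref{thm:conj} restricts to a
  $\Lambda$-conjugacy $X_G\to X_H$.
\end{proof}

\begin{cor}\label{cor:eventual}
  For graphs $G$ and $H$ the following are equivalent.
  \begin{enumerate}[(a)]
  \item $X_G$ and $X_H$ are eventually conjugate.
  \item $X_G$ and $X_H$ are $\Lambda$-conjugate for some $\Lambda$ that is
    not even.
  \item $\per_\Lambda(G)=\per_\Lambda(H)$ for all $\Lambda\leq F$ of finite
    index.
  \item There is a bridge between $G$ and $H$.
  \item $X_G$ and $X_H$ are $\Lambda$-conjugate for all deep $\Lambda$.
  \end{enumerate}
\end{cor}
\begin{proof}
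  Since $\Lambda_n$ is not even for odd $n$, (a) implies (b).

  Assume (b), and take $f=f_i$ and $\gamma=\gamma_i$ from
  Lemma~\ref{lem:normal}. Let $D$ be any $d$-regular multigraph. As $f$
  preserves $\beta$, we can compute $\hom(D,H)$ by contracting copies of
  $f^{\otimes d}T_H=\sum_a\gamma(a)u_a^{\otimes d}$. This gives
  \[
    \hom(D,H)=\sum_{x:D\to G}\ \prod_{v\in V(D)}\gamma(x_v),
  \]
  where $x$ runs over all homomorphisms. The $d$-th power of each product is
  the product of $\gamma(x_v)\gamma(x_w)=1$ over the edges $vw$ of $D$. So
  each product is $1$, and (c) follows.

  Theorem~\ref{thm:bridge} for $\Lambda=F$ shows that (c) implies (d), and
  Theorem~\ref{thm:conj} shows that (d) implies (e). Finally (e) implies (a),
  because $\Lambda_n$ is deep for $n\geq8k$.
\end{proof}

\begin{cor}\label{cor:virtual}
  $X_G$ and $X_H$ are virtually conjugate if and only if there is a layered
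  bridge between $\tilde G$ and $\tilde H$. In that case they are
  $\Lambda_{8k}$-conjugate.
\end{cor}
\begin{proof}
  A $\Lambda$-conjugacy is also a $(\Lambda\cap\Lambda_{8k})$-conjugacy. Both
  $\Lambda\cap\Lambda_{8k}$ and $\Lambda_{8k}$ are deep and even, so
  Theorem~\ref{thm:main} applies.
\end{proof}

\begin{cor}
  Given $k\geq2$ and graphs $G,H$, it is decidable whether $X_G$ and $X_H$
  are eventually conjugate, whether they are virtually conjugate, and whether
  they are conjugate under a given deep subgroup. For fixed $k$ these
  problems are in NP.
\end{cor}
\begin{proof}
  A bridge is specified by its set of edges between the two graphs. A
  candidate with $n$ vertices is verified by counting the common neighbors of
  at most $n^d$ sets.
\end{proof}

Cai and Young \cite{CY} proved that two graphs with invertible adjacency
matrices are isomorphic if they admit equally many homomorphisms from all
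graphs of maximum degree at most three. The dynamical counterpart below needs
a hypothesis on only one of the graphs. It applies in particular to
$\Lambda=F$.

\begin{cor}\label{cor:invertible}
  Let the adjacency matrix of $G$ be invertible and assume that $\Lambda$ is
  not even. Then $X_H$ is $\Lambda$-conjugate to $X_G$ if and only if $H$ is
  isomorphic to $G$.
\end{cor}
\begin{proof}
  Given a conjugacy, take $f$ and $\gamma$ from Lemma~\ref{lem:normal}. The
  $u_a$ form a basis of $W_G$. Let $(\ell_a)$ be the dual basis. For
  $a\neq a'$, property (iii) gives
  $\sum_b\ell_a(fu_b)^2\,\ell_{a'}(fu_b)^{d-2}=0$, and all terms are real and
  non-negative. So each $fu_b$ is a multiple of a single $u_a$. Both vectors
  are non-zero and $\{0,1\}$-valued, so they are equal. Now (iii) shows that
  $\gamma(a)$ is the number of $b$ with $fu_b=u_a$. By (iv) this integer is
  $1$. By (i) the resulting bijection $V(H)\to V(G)$ is an isomorphism. The
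  converse is clear.
\end{proof}

\begin{rem}\label{rem:limits}
  We have not decided conjugacy under the whole group $F$ for all graphs. A
  bridge is necessary by Corollary~\ref{cor:eventual}. It is sufficient if it
  is bipartite with all ratios equal to $1$, or if one of the adjacency
  matrices is invertible. In the remaining cases our construction uses the
  cosets of a subgroup to decide which sites to rewrite first. Whether this
  can be avoided is the analogue of Williams' problem for hom-shifts. Our
  methods also do not classify hom-shifts over $\Z^k$, since
  Theorem~\ref{thm:gauge} needs all finite covers of a Schreier graph.
\end{rem}

\appendix

\section{Closed Orbits}
\label{sec:git}

We prove Theorem~\ref{thm:gauge}. The strategy is that of \cite{Acu,CY}. The
additional point is that for the tensors $T_G$ the orbits are closed, so that
no passage to orbit closures is needed.

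Let $\mathbf G$ be a product of groups $\GL_N(\C)$. Let it act on a finite
direct sum $\mathbf V$ of tensor products of the standard representations of
the factors and their duals, equipped with the standard Hermitian norm. We
use three classical facts.
\begin{enumerate}[(1)]
\item The $\mathbf G$-invariant polynomials on $\mathbf V$ are spanned by the
  complete contractions. These are formed by taking finitely many copies of
  the components of $t\in\mathbf V$ and pairing each standard factor with a
  dual factor belonging to the same copy of $\GL_N(\C)$. This is the first
  fundamental theorem, see \cite[Chapter 9]{Pro}.
\item Distinct closed orbits are separated by an invariant polynomial
  \cite[Chapter 1, Section 2]{MFK}.
\item If the function $g\mapsto\|gt\|^2$ on $\mathbf G$ has a critical point
  at the identity, then the orbit of $t$ is closed \cite{KN}.
\end{enumerate}

\begin{lem}\label{lem:balanced}
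  The real span of the vectors $u_a$ has coordinates in which
  $\beta(x,y)=x^TJy$ for a diagonal matrix $J$ with entries $\pm1$, and in
  which the matrix
  \[
    \rho:=\sum_{a,a'}(u_a^Tu_{a'})^{d-1}\,u_au_{a'}^T
  \]
  satisfies $J\rho J=\rho$.
\end{lem}
\begin{proof}
  Start with any coordinates of the first kind. On the group of real matrices
  $g$ with $g^TJg=J$ consider
  \[
    E(g):=\sum_{a,a'}\bigl((gu_a)^T(gu_{a'})\bigr)^d
    \geq\sum_a\|gu_a\|^{2d}.
  \]
  The inequality holds because $d$ is even. The $u_a$ span and the group is a
  closed set of matrices, so $E$ attains its minimum. After a change of
  coordinates it does so at the identity. The matrix $\xi:=\rho-J\rho J$ is
  symmetric and anticommutes with $J$, so it lies in the Lie algebra of the
  group. The derivative of $E$ in the direction $\xi$ is
  $2d\tr(\rho\xi)=d\tr(\xi^2)$. It vanishes, hence $\xi=0$.
\end{proof}

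\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
  Write $D=D_\Lambda$ and choose $N\geq\dim W_G,\dim W_H$. For each edge of
  $D$, declare one half-edge $h$ positive and take a copy of $\GL_N(\C)$. Let
  an element $g$ of this copy act by $g$ on $E_h:=\C^N$ and by $(g^T)^{-1}$ on
  $E_{\bar h}:=\C^N$. Let $\mathbf G$ be the product of these groups and put
  \[
    \mathbf V:=\bigoplus_{v\in V(D)}\ \bigotimes_{h\text{ at }v}E_h.
  \]

  Use the coordinates of Lemma~\ref{lem:balanced} on $W_G$. For positive $h$
  define embeddings $\iota_h:W_G\to E_h$ and $\iota_{\bar h}:W_G\to E_{\bar h}$
  by $x\mapsto(x,0)$ and $x\mapsto(Jx,0)$. Then
  $(\iota_hx)^T(\iota_{\bar h}y)=\beta(x,y)$. Let $t_G\in\mathbf V$ have the
  component $(\bigotimes_{h\text{ at }v}\iota_h)\,T_G$ at $v$. Define
  $\iota'_h$ and $t_H$ in the same way from $H$.

  A complete contraction consists of copies of the vertices of $D$ together
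  with, for each edge, a bijection between the copies of its two half-edges.
  This is a finite cover $D'$ of $D$, and the value of the contraction at
  $t_G$ is $\hom(D',G)$. The components of $D'$ are Schreier graphs of
  subgroups of finite index in $\Lambda$. By our assumption and (1), all
  invariant polynomials agree on $t_G$ and $t_H$.

  Next consider a direction $\xi$ in the Lie algebra of the copy of
  $\GL_N(\C)$ belonging to one edge. The matrix $J$ is orthogonal, so its
  presence in other tensor factors does not affect inner products. The
  derivative of $\|gt_G\|^2$ at the identity in the direction $\xi$ is
  therefore
  \[
    2\operatorname{Re}\bigl(\tr(\rho\,\xi)-\tr(J\rho J\,\xi^T)\bigr),
  \]
  where $\rho$ and $J\rho J$ are padded with zeros. This also holds if the
  edge is a loop. The expression vanishes because $J\rho J=\rho=\rho^T$. By
  (3) the orbit of $t_G$ is closed, and likewise that of $t_H$. By (2) there
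  is $g\in\mathbf G$ with $gt_H=t_G$. Let $g_h$ be its action on $E_h$.

  Contract the component of $t_G$ at $v$ with arbitrary functionals on all
  factors except $E_h$. By Lemma~\ref{lem:positive} with $j=1$, the resulting
  vectors span $\iota_h(W_G)$. The analogous statement holds for $H$. Hence
  $g_h$ maps $\iota'_h(W_H)$ onto $\iota_h(W_G)$, and we can define the
  isomorphism $L_h:=\iota_h^{-1}g_h\iota'_h$. Equation \eqref{eq:edge} holds
  since $g_h^Tg_{\bar h}$ is the identity, and \eqref{eq:vertex} is the
  component of $gt_H=t_G$ at one vertex.
\end{proof}

\end{document}
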